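\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem,latexsym}
\theoremheaderfont{\bf}
\theorembodyfont{\sl}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
{\theorembodyfont{\rm} \newtheorem{defi}[theo]{Definition}}
{\theorembodyfont{\rm} \newtheorem{exa}[theo]{Example}}
{\theorembodyfont{\rm} \newtheorem{rem}[theo]{Remark}}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]{\par\noindent{\sc Proof of Theorem~\ref{#1}:}}{\mbox{}\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
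\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\bL}{\bar{\Lambda}}
\newcommand{\Fl}{\F(\!(z)\!)}
\newcommand{\im}{\operatorname{im}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\T}{^{\sf T}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{On Convolutional Codes with the Same Adjacency Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
The generalized adjacency matrix of a convolutional code records its weighted state diagram up to an arbitrary relabeling of the states. Gluesing-Luerssen proved that it determines a binary one-dimensional code up to monomial equivalence. She conjectured that this holds over every finite field, and that the matrix of any code determines that of its dual. We show that the largest number of inequivalent one-dimensional codes over $\F_q$ sharing the matrix is exactly $\varphi(q-1)$, and we find the corresponding number for binary codes of any dimension. We determine all fields and Forney indices for which the matrix is a complete invariant, and all for which the duality conjecture holds. Both conjectures are false in general. In contrast, for any fixed field, length and dimension, almost all codes with large Forney indices are determined by the matrix up to monomial equivalence and a field automorphism.
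\end{abstract}

\section{Introduction}
A linear block code is in general not determined by its weight enumerator. Convolutional codes possess a much finer weight enumerating object, the adjacency matrix of the state diagram~\cite{McE98a}. Gluesing-Luerssen~\cite{GL05} showed that this matrix is an invariant of the code once the ordering of the states is factored out, and she called the invariant the generalized adjacency matrix $\bL(\cC)$. Her main result \cite[Thm.~5.3]{GL05} states that two binary one-dimensional codes with the same generalized adjacency matrix are monomially equivalent. In the same section she made two conjectures. The first is that the theorem holds for one-dimensional codes over all finite fields. The second is that for arbitrary codes of the same length
\begin{equation}\label{e-conj}
  \bL(\cC)=\bL(\cC')\Longrightarrow\bL(\cC^\perp)=\bL(\cC'^\perp).
\end{equation}

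The subsequent literature works with a finer invariant, which retains the vector space structure on the states. Gluesing-Luerssen and Schneider~\cite{GS07} proved the following for codes with positive Forney indices: if the adjacency matrices differ by a {\em semilinear\/} permutation of the states, then the codes are monomially equivalent up to a field automorphism; see also~\cite{GL09}. In~\cite{GS09} they established a MacWilliams identity, which yields~\eqref{e-conj} if the two matrices differ by a linear permutation. These results do not cover arbitrary permutations. To our knowledge it has remained open what the weighted state diagram by itself says about a code beyond the binary one-dimensional case.

We address this question for all fields and all dimensions. After describing the automorphisms of the state diagram in Section~\ref{S-diagram}, we count in Section~\ref{S-count} the codes that can share one matrix. For one-dimensional codes over~$\F_q$ there are at most $\varphi(q-1)$ monomial equivalence classes, where~$\varphi$ is Euler's function. This bound is attained for every length $n\geq2$ and every positive overall constraint length. The theorem of~\cite{GL05} is the case $q=2$, and the first conjecture holds precisely for $q\leq3$. Field automorphisms do not account for the failure, as the encoders $(1,\,1-2z)$ and $(1,\,1-3z)$ over~$\F_5$ show. We also obtain the exact maximum for binary codes with arbitrary Forney indices.

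In Section~\ref{S-class} we list all fields and Forney indices for which $\bL$ is a complete invariant. Apart from block codes, completeness up to field automorphisms holds if and only if all~$k$ Forney indices are equal and $q^k\leq4$. Section~\ref{S-generic} shows that the counterexamples are nevertheless rare. Under a spanning condition on the codewords of least degree, every isomorphism of weighted state diagrams comes from an additive isometry of~$\F_q^n$. It follows that the conclusion of~\cite{GS07} holds for almost all codes with large Forney indices, with no assumption on the permutation.

In Section~\ref{S-dual} we settle the second conjecture. It holds if the overall constraint length is at most one, and also if the positive Forney indices are equal and their number~$r$ satisfies $q^r\leq4$. It fails in every other case, for instance for $(1,\,1-2z,\,z^2)$ and $(1,\,1-3z,\,z^2)$ over~$\F_5$. In both classifications the counterexamples exist for every length $n\geq k+10$, and for $k=1$ we decide every length. Some remaining questions are collected in Section~\ref{S-open}.

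We now fix the terminology; see~\cite{Fo75,McE98} for background. Let $\F=\F_q$ have characteristic~$p$. A {\em code\/} of length~$n$ and dimension~$k$ is a space $\cC=\im G\subseteq\Fl^n$ spanned by the rows of a {\em basic\/} matrix $G\in\F[z]^{k\times n}$. Basic means that~$G$ has a polynomial right inverse or, equivalently, that $G(\lambda)$ has rank~$k$ for all~$\lambda$ in an algebraic closure of~$\F$. Such a matrix is {\em minimal\/} if the leading coefficient vectors of its rows are linearly independent. If the row degrees are then $\nu=(\nu_1,\ldots,\nu_k)$, we call~$G$ an {\em encoder of type\/}~$\nu$, and we have
\begin{equation}\label{e-pred}
  \deg(uG)=\max_i\,(\deg u^{(i)}+\nu_i)\quad\text{for all }u=(u^{(1)},\ldots,u^{(k)})\in\F[z]^k.
\end{equation}
Every code has a minimal encoder. The $\nu_i$ are unique up to ordering and are called the {\em Forney indices}, and $\gamma=\sum\nu_i$ is the {\em overall constraint length}. The dual $\cC^\perp$ is taken with respect to the standard bilinear form on $\Fl^n$. It has the same overall constraint length as~$\cC$ \cite[Thm.~7.1]{McE98}.

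Two codes are {\em monomially equivalent}, written $\cC\sim\cC'$, if $\cC'=\cC P$ for a monomial matrix $P\in Gl_n(\F)$. They are {\em semilinearly equivalent\/} if $\cC'\sim\phi(\cC)$ for some $\phi\in\Aut(\F)$, acting on coefficients. Codes that we compare always have the same length. For square matrices, $M\cong M'$ means equality up to a simultaneous permutation of rows and columns. Finally, $\wt$ is the Hamming weight and $\chi(a)=\exp(2\pi i\operatorname{Tr}_{\F/\F_p}(a)/p)$.

\section{The state diagram and its automorphisms}\label{S-diagram}
The graph underlying the state diagram of the controller canonical form depends only on~$q$ and~$\nu$. We describe it in coordinates that record the recent inputs.

\begin{defi}
The directed multigraph $\cD_\nu$ has as {\em states\/} the arrays $x=(x_{i,j})$ over~$\F$ with $1\leq i\leq k$ and $0\leq j<\nu_i$. Its {\em edges\/} are the arrays $e=(e_{i,j})$ with $1\leq i\leq k$ and $0\leq j\leq\nu_i$. The edge~$e$ starts at $\fs(e)=(e_{i,j+1})_{j<\nu_i}$ and ends at $\ft(e)=(e_{i,j})_{j<\nu_i}$. We write~$S$ and~$E$ for the spaces of states and edges.
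\end{defi}

Let $V$ be the space of columns $g\in\F[z]^{k\times1}$ with $\deg g_i\leq\nu_i$, and let~$V_0$ be the subspace where $\deg g_i<\nu_i$ for all~$i$. If $g_i=\sum_jg_{i,j}z^j$, put $\pr{e}{g}=\sum_{i,j}e_{i,j}g_{i,j}$. This is a nondegenerate pairing of~$E$ with~$V$. The same formula pairs~$S$ with~$V_0$, and
\begin{equation}\label{e-st}
  \pr{\ft(e)}{X}=\pr{e}{X},\qquad\pr{\fs(e)}{X}=\pr{e}{zX}\qquad\text{for }X\in V_0.
\end{equation}

Let $G$ be an encoder of type~$\nu$. The {\em output\/} $o_G(e)\in\F^n$ is the list of the values $\pr{e}{g}$ on the columns~$g$ of~$G$, and $w_G(e)=\wt(o_G(e))$. A message~$u$ traverses at time~$t$ the edge with $e_{i,j}=u^{(i)}_{t-j}$, whose output is the coefficient of~$z^t$ in~$uG$. Hence the codewords are the output sequences of the two-sided infinite paths that use the zero edge at all sufficiently early times. Put
\[
  \Gamma_G(x,y)=\sum_{\fs(e)=x,\ \ft(e)=y}W^{w_G(e)}\qquad\text{for }x,y\in S.
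\]

The adjacency matrix of~\cite{GL05} is obtained from~$\Gamma_G$ by omitting the zero edge. The invariant $\bL(\im G)$ is its class under the permutations of~$S$ that fix~$0$. A loop has the form $e_{i,j}=u_i$ with $u\in\F^k$, and its output is $uG(1)$. Thus the zero edge is the only loop of weight zero, and therefore
\[
  \bL(\im G)=\bL(\im G')\Longleftrightarrow\Gamma_G\cong\Gamma_{G'}.
\]
By \cite[Thm.~5.1]{GL05}, codes with the same generalized adjacency matrix have the same dimension and Forney indices. It therefore suffices to compare encoders of the same type.

An {\em automorphism\/} of $\cD_\nu$ is a permutation~$\theta$ of~$E$ such that $\fs\theta=\pi\fs$ and $\ft\theta=\pi\ft$ for some permutation~$\pi$ of~$S$. To describe the automorphisms, let~$d$ run through the distinct values among the~$\nu_i$, and put
\[
  k_d=\#\{i\mid\nu_i=d\},\qquad r_d=\sum_{\nu_i>d}(\nu_i-d+1).
\]
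For $e\in E$ and $0\leq j\leq d$ define
\[
  x^{(d)}_j=(e_{i,j})_{\nu_i=d}\in\F^{k_d},\qquad
  c^{(d)}_j=(e_{i,j+l})_{\nu_i>d,\ 0\leq l\leq\nu_i-d}\in\F^{r_d}.
\]
The next proposition generalizes \cite[Lem.~A.1]{GL05}. If all indices are equal and positive, it is the known description of the automorphisms of a de Bruijn graph; see, e.g.,~\cite{BCO20}.

\begin{prop}\label{P-aut}
Choose a permutation $\sigma_{d,c}$ of $\F^{k_d}$ for every~$d$ and every $c\in\F^{r_d}$. Then the simultaneous substitution
\begin{equation}\label{e-aut}
  x^{(d)}_j\longmapsto\sigma_{d,c^{(d)}_j}\big(x^{(d)}_j\big)\qquad\text{for all }d\text{ and }0\leq j\leq d
\end{equation}
is an automorphism of $\cD_\nu$. Every automorphism arises from exactly one such choice.
\end{prop}
\begin{proof}
We use induction on $k+\gamma$. For the empty list the graph is a single loop.

Suppose some $\nu_i$ is zero, and let $\nu^+$ be the list of the positive indices. The graph $\cD_{\nu^+}$ has no parallel edges, and $\cD_\nu$ arises from it by replacing each edge $c=c^{(0)}_0$ with the parallel edges $(c,x^{(0)}_0)$. So an automorphism of~$\cD_\nu$ amounts to an automorphism of~$\cD_{\nu^+}$ together with a permutation $\sigma_{0,c}$ for each~$c$.

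Suppose all $\nu_i$ are positive, and let $\nu^-=(\nu_1-1,\ldots,\nu_k-1)$. The states of~$\cD_\nu$ are the edges of~$\cD_{\nu^-}$. There is one edge from~$x$ to~$y$ if~$x$ ends where~$y$ starts, and none otherwise. Thus an automorphism of~$\cD_\nu$ amounts to a permutation~$\pi$ of the edges of~$\cD_{\nu^-}$ preserving this relation. Every state of~$\cD_{\nu^-}$ has incoming and outgoing edges, and such a~$\pi$ maps them to the incoming and outgoing edges of a single state. Hence these~$\pi$ are exactly the automorphisms of~$\cD_{\nu^-}$. Applying the inductive description of~$\pi$ to $\ft(e)$ and $\fs(e)$ gives~\eqref{e-aut} for $j<d$ and for $j>0$, respectively.
\end{proof}

Let $\cA$ be the group of automorphisms fixing the zero edge. Let $\cZ\subseteq\cA$ consist of those that commute with scalar multiplication, and $\cL\subseteq\cZ$ of those that are linear. An element of~$\cA$ lies in~$\cZ$ if and only if $\sigma_{d,ac}(ax)=a\sigma_{d,c}(x)$ for all $a\in\F^*$ and all $d,c,x$. It lies in~$\cL$ if and only if each map $(c,x)\mapsto\sigma_{d,c}(x)$ is linear. With $[r]_q=(q^r-1)/(q-1)$ this gives
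\begin{equation}\label{e-orders}
  |\cZ|=\prod_d(q-1)^{[k_d]_q}\,([k_d]_q)!\,\big((q^{k_d})!\big)^{[r_d]_q},\qquad
  |\cL|=\prod_dq^{k_dr_d}\,|Gl_{k_d}(\F)|.
\end{equation}

Part~(c) of the following proposition is in essence contained in \cite{GL05,GS07}. We include a short proof.

\begin{prop}\label{P-dict}
Let $\cC=\im G$ and $\cC'=\im G'$, where $G,G'$ are of type~$\nu$.
\begin{itemize}
\item[(a)] $\bL(\cC)=\bL(\cC')$ if and only if $w_{G'}\circ\theta=w_G$ for some $\theta\in\cA$.
\item[(b)] If $o_{G'}\circ\theta=\psi\circ o_G$ for some $\theta\in\cA$ and some map $\psi:\F^n\to\F^n$, then $\cC'=\psi(\cC)$, where~$\psi$ acts on each coefficient.
\item[(c)] $\cC\sim\cC'$ if and only if $w_{G'}\circ\theta=w_G$ for some $\theta\in\cL$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The identity $\Gamma_{G'}(\pi x,\pi y)=\Gamma_G(x,y)$ says that the edges from~$x$ to~$y$ can be matched with those from~$\pi x$ to~$\pi y$ so that weights are preserved. Such a matching fixes the only loop of weight zero.

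(b) The map~$\theta$ permutes the paths that describe the codewords.

(c) If~$\theta$ is linear, then $o_G$ and $o_{G'}\circ\theta$ are linear maps with the same weights. By MacWilliams' Equivalence Theorem, in the form of \cite[Lem.~5.4]{GL05}, they differ by a monomial matrix. Now apply~(b).

Conversely, let $GP=UG'$ with~$P$ monomial and $U\in Gl_k(\F[z])$. By~\eqref{e-pred} we have $\deg U_{il}\leq\nu_i-\nu_l$. So $g\mapsto Ug$ maps each of~$V$ and~$V_0$ injectively into itself. Define linear bijections $\theta$ and~$\pi$ by $\pr{\theta e}{g}=\pr{e}{Ug}$ and $\pr{\pi x}{X}=\pr{x}{UX}$. Then~\eqref{e-st} shows $\theta\in\cL$, and $o_{G'}(\theta e)=o_G(e)P$.
\end{proof}

A field automorphism~$\phi$, applied to all entries of an edge, belongs to~$\cA$ and satisfies $w_{\phi(G)}\circ\phi=w_G$. Hence semilinearly equivalent codes have the same generalized adjacency matrix.

\section{The number of codes with a given adjacency matrix}\label{S-count}
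Let $N(q,\nu)$ be the largest number of pairwise monomially inequivalent codes over~$\F_q$ that have Forney indices~$\nu$, a common length, and a common generalized adjacency matrix.

\begin{theo}\label{T-count}\
\begin{itemize}
\item[(a)] If $k=1$ and $\gamma\geq1$, then $N(q,\nu)=\varphi(q-1)$. The maximum is attained for every length $n\geq2$.
\item[(b)] For all Forney indices,
\[
  N(2,\nu)=\prod_d\frac{\big((2^{k_d})!\big)^{2^{r_d}}}{2^{k_d(r_d+1)}\,|Gl_{k_d}(\F_2)|}.
\]
\item[(c)] If all Forney indices are positive, then $\varphi(q-1)\,|\cZ|/|\cL|\leq N(q,\nu)\leq|\cZ|$, where the orders are given by~\eqref{e-orders}.
\end{itemize}
\end{theo}

For instance, $N(2,\nu)$ equals $1$, $2$ and $30$ for $\nu=(m,m)$, $(m,m+1)$ and $(m,m,m)$, respectively. The examples for part~(a) come from power maps, the ``multipliers'' familiar from cyclic combinatorial objects.

\begin{lemma}\label{L-power}
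Let $G,G'$ be encoders of type~$\nu$, and let each column of~$G$ have at most two nonzero coefficients. Suppose~$G'$ arises by raising every coefficient of~$G$ to the $r$th power, where $r\geq1$ is coprime to $q-1$. Then $\Gamma_G\cong\Gamma_{G'}$.
\end{lemma}
\begin{proof}
Raising all entries of an edge to the $r$th power defines an element $\theta\in\cA$. Since $(-1)^r=-1$ in~$\F$, we have $\alpha x+\beta y=0$ if and only if $\alpha^rx^r+\beta^ry^r=0$. Hence $w_{G'}\circ\theta=w_G$.
\end{proof}

\begin{exa}\label{E-bidiag}
Let $\nu_1\geq1$. For a primitive element $a\in\F$ put
\[
  G_a=\begin{pmatrix}1-az^{\nu_1}&1&&&\\&z^{\nu_2}&1&&\\&&\ddots&\ddots&\\&&&z^{\nu_k}&1\end{pmatrix}\in\F[z]^{k\times(k+1)}.
\]
The last~$k$ columns show that~$G_a$ is basic, and the first~$k$ that it is minimal. By Lemma~\ref{L-power} the $\varphi(q-1)$ codes $\im G_a$ have the same generalized adjacency matrix.

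The maximal minors of~$G_a$ are~$1$ and the polynomials $(1-az^{\nu_1})z^{\nu_2+\cdots+\nu_j}$ for $1\leq j\leq k$. Up to order and nonzero constant factors, these minors are invariant under monomial equivalence. So $\im G_a\sim\im G_b$ only if $a=b$, and the two codes are semilinearly equivalent only if $b=\phi(a)$ for some $\phi\in\Aut(\F)$. Appending zero columns gives such examples for every $n\geq k+1$.

Note that $a^{-1}\neq a$ for $q\geq4$. Moreover,
\begin{equation}\label{e-inverse}
  a^{-1}\neq\phi(a)\quad\text{for all }\phi\in\Aut(\F)\text{ if }q\geq5.
\end{equation}
Indeed, equality would force $q-1$ to divide $p^j+1$ for some $p^j<q$, whereas $p^j+1\leq q/2+1<q-1$.
\end{exa}

Call a function $f:E\to\N_0$ {\em admissible\/} if $f(0)=0$ and $f(ae)=f(e)$ for all $a\in\F^*$. Every~$w_G$ is admissible. A converse follows from the classical inversion between weights and column multiplicities.

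\begin{lemma}\label{L-real}
Let $f$ be admissible, and let $T>\sum_ef(e)$ be an integer. Then there is an encoder~$G$ of type~$\nu$ with $w_G(e)=q^{\gamma+k-1}(T+f(e))$ for all $e\neq0$. Its length depends only on $q$, $\nu$, $T$ and $\sum_ef(e)$.
\end{lemma}
\begin{proof}
Put $\hat f(g)=\sum_ef(e)\chi(\pr{e}{g})$ for $g\in V$. This function is invariant under scalars and satisfies $|\hat f|<T$. It is integer valued because $\sum_{a\in\F^*}\chi(ab)\in\{q-1,-1\}$.

Choose a generator~$g$ of each one-dimensional subspace of~$V$, and use it $T-\hat f(g)$ times as a column of~$G$. Up to scalars every nonzero element of~$V$ occurs, so~$G$ is an encoder of type~$\nu$. For $b\in\F$ we have $\sum_{a\in\F^*}(1-\chi(-ab))=q\wt(b)$. Hence for $e\neq0$
\[
  w_G(e)=\frac1q\sum_{g\in V}\big(T-\hat f(g)\big)\big(1-\chi(-\pr{e}{g})\big)=q^{\gamma+k-1}\big(T-f(0)+f(e)\big).
\]
The length of~$G$ is $\big(T(q^{\gamma+k}-1)+\sum_ef(e)\big)/(q-1)$.
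\end{proof}

For part~(a) we need the following result, which rests on the classification of the finite simple groups. We quote it from K\"onig \cite[Thm.~1.5]{Ko15}; in the language of cyclic combinatorial objects it goes back to Muzychuk~\cite{Mu99}.

\begin{theo}\label{T-cyclic}
A transitive permutation group~$\cH$ of degree~$l$ has at most $|\cH|/l$ cyclic transitive subgroups. Hence it contains at most $\varphi(l)|\cH|/l$ cycles of length~$l$.
\end{theo}

\begin{proofof}{T-count}
For admissible~$f$, let $\cO_f$ be the set of admissible functions of the form $f\circ\theta$ with $\theta\in\cA$. The group~$\cL$ acts on~$\cO_f$, and we claim that
\begin{equation}\label{e-N}
  N(q,\nu)=\max_f\,|\cO_f/\cL|.
\end{equation}
The inequality ``$\leq$'' follows from Proposition~\ref{P-dict} with $f=w_G$. For ``$\geq$'', apply Lemma~\ref{L-real} with one value of~$T$ to all members of~$\cO_f$, and use Proposition~\ref{P-dict} again.

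Let $\zeta\in\cA$ be multiplication by a primitive element. Its centralizer is~$\cZ$. Let $\cH\subseteq\cA$ be the stabilizer of~$f$, and let~$m$ be the number of elements of~$\cH$ that are conjugate to~$\zeta$ in~$\cA$. The function $f\circ\theta$ is admissible if and only if $\theta\zeta\theta^{-1}\in\cH$. There are $m|\cZ|$ such~$\theta$, and each function arises from $|\cH|$ of them. Thus
\begin{equation}\label{e-O}
  |\cO_f|=|\cZ|\,m/|\cH|.
\end{equation}

(a) By Proposition~\ref{P-aut}, $\cA$ is the symmetric group on~$\F^*$. The element $\zeta\in\cH$ is a $(q-1)$-cycle, and $|\cZ|=q-1$. Theorem~\ref{T-cyclic} and~\eqref{e-O} give $|\cO_f|\leq\varphi(q-1)$. Example~\ref{E-bidiag} attains the bound.

(b) Here every $f\circ\theta$ is admissible and $\cZ=\cA$. So~$\cO_f$ has at most $|\cA|/|\cL|$ orbits, with equality if~$f$ is injective. Now use~\eqref{e-orders}.

(c) The upper bound is clear from~\eqref{e-O}. For the lower bound let~$f$ take different values on different orbits of~$\langle\zeta\rangle$. We first show that $\cH=\langle\zeta\rangle$. An element of~$\cH$ multiplies each edge by a scalar. Hence it multiplies each nonzero state by a scalar, and this scalar is the same at two nonzero states joined by an edge. From any nonzero state, the constant input $(1,\ldots,1)$ leads through nonzero states to the all-one state. So the scalar is the same everywhere. As there are no parallel edges, $\cH=\langle\zeta\rangle$.

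The power maps conjugate~$\zeta$ to all generators of~$\cH$. Thus $m=\varphi(q-1)$ and $|\cO_f|=\varphi(q-1)|\cZ|/(q-1)$. Each $\cL$-orbit has at most $|\cL|/(q-1)$ elements, and the bound follows.
\end{proofof}

\begin{rem}\label{R-14}
The lower bound in~(c) is exact for $k=1$ and for $q=2$, but not in general. For $q=3$ and $\nu=(1,1)$ we have $|\cZ|=384$ and $|\cL|=48$, so the bound is~$8$. Here $\cA$ is the symmetric group on the eight nonzero vectors of~$\F_3^2$. Choose a regular elementary abelian subgroup $\cH$ containing~$\zeta$, and let~$f$ separate the orbits of~$\cH$ on~$E$. By regularity the stabilizer of~$f$ is~$\cH$, and $m=7$. Therefore $|\cO_f|=336$ and $N(3,(1,1))\geq336/24=14$.
\end{rem}

\section{The adjacency matrix as a complete invariant}\label{S-class}
We now determine when the theorem of~\cite{GL05} holds, with or without field automorphisms.

\begin{theo}\label{T-class}
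Consider the following conditions on $q$ and~$\nu$.
\begin{itemize}
\item[(i)] $\gamma\geq1$, $\nu_1=\ldots=\nu_k$ and $q^k\leq4$.
\item[(ii)] $\gamma=0$, $k=2$ and $q\leq4$.
\item[(iii)] $\gamma=0$ and $k=1$.
\end{itemize}
\begin{itemize}
\item[(a)] If one of them holds, then any two codes with Forney indices~$\nu$ and the same generalized adjacency matrix are semilinearly equivalent. They are monomially equivalent if $q\neq4$ or~(iii) holds.
\item[(b)] If none of them holds, then for every $n\geq k+10$ there are two semilinearly inequivalent codes of length~$n$ with Forney indices~$\nu$ and the same generalized adjacency matrix.
\item[(c)] If $q=4$ and~(iii) fails, then the conclusion of~(b) holds with ``monomially'' in place of ``semilinearly''.
\end{itemize}
If $\gamma\geq1$, then every $n\geq k+1$ is allowed in~(c), and also in~(b) when $q\geq5$.
\end{theo}

Small fields require a new construction. Let $\mu(G)$ be the largest number of nonzero columns of~$G$ that are $\F^*$-multiples of one another. This number depends only on the semilinear equivalence class of $\im G$. The following lemma is modeled on the well-known pair of binary $[6,3]$ block codes with equal weight enumerators.

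\begin{lemma}\label{L-small}
Let $q\leq4$, and assume one of the following.
\begin{itemize}
\item[(I)] $k=2$ and $\nu_1<\nu_2$.
\item[(II)] $k=3$ and $\nu_1=\nu_2=\nu_3$.
\item[(III)] $k=2$, $\nu_1=\nu_2>0$ and $q\geq3$.
\end{itemize}
Then there are encoders $G,G'$ of type~$\nu$ and of a common length at most $k+9$ with $\Gamma_G\cong\Gamma_{G'}$. They satisfy $(\mu(G),\mu(G'))=(3,2)$ if $\nu_1>0$, and $(\mu(G),\mu(G'))=(4,3)$ if $\nu_1=0$.
\end{lemma}
\begin{proof}
Let $\epsilon_1,\ldots,\epsilon_k$ be the unit columns, and let $a\in\F$ be primitive. Define $f_1,\ldots,f_h\in V$, a list of extra columns, and a substitution as follows.
\[
\begin{array}{l|c|l|l|l}
 &h&f_1,\ldots,f_h&\text{extra columns}&e_{1,j}\longmapsto\\\hline
 \text{(I)}&2&\epsilon_1,\ \epsilon_1-z\epsilon_2&z^{\nu_1}f_1,\ z^{\nu_1}f_2,\ z^{\nu_2}\epsilon_2&e_{2,j+1}-e_{1,j}\\
 \text{(II)}&2&\epsilon_1,\ \epsilon_1-\epsilon_3&z^{\nu_1}f_1,\ z^{\nu_1}f_2,\ z^{\nu_2}\epsilon_2&e_{3,j}-e_{1,j}\\
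 \text{(III)}&q-1&f_l=\epsilon_1-a^lz^{\nu_2}\epsilon_2&z^{\nu_1}\epsilon_1&ae_{1,j}
\end{array}
\]
Let~$\theta$ perform the substitution for those $j\leq\nu_1$ with $e_{2,j}=0$, and leave all other entries unchanged. By Proposition~\ref{P-aut}, $\theta\in\cA$.

Both $G$ and~$G'$ contain the extra columns and the $2h$ columns
\begin{equation}\label{e-common}
  f_1,\ f_1,\qquad f_l,\ f_l+\epsilon_2\quad(2\leq l\leq h).
\end{equation}
In addition, $G$ has the~$q$ columns $f_1+\beta\epsilon_2$ and~$G'$ has the~$q$ columns $f_2+\beta\epsilon_2$, where $\beta\in\F$. The length is $q+7$ or $3q-1$, hence at most $11\leq k+9$.

The columns $f_1,f_2,f_2+\epsilon_2$ generate $\F[z]^{k\times1}$ as a module, so both matrices are basic. The extra columns, together with~$f_1$ in case~(III), show that they are minimal of type~$\nu$. The values of~$\mu$ can be read off from the lists.

It remains to show $w_{G'}(\theta e)=w_G(e)$. The extra columns contribute equally to both sides. Indeed, in (I) and~(II) the map~$\theta$ fixes the value on $z^{\nu_2}\epsilon_2$, and it either fixes the values on $z^{\nu_1}f_1$ and $z^{\nu_1}f_2$ or swaps them up to sign. In~(III) it multiplies $e_{1,\nu_1}$ by a nonzero scalar. For the other columns there are two cases.

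If $e_{2,0}\neq0$, then $e$ and~$\theta e$ take the same values on~\eqref{e-common}. The~$q$ additional columns contribute $q-1$ on either side.

If $e_{2,0}=0$, then $\pr{\theta e}{f_{l+1}}$ is a nonzero multiple of $\pr{e}{f_l}$, where indices are taken modulo~$h$. So the columns~\eqref{e-common} contribute $2\sum_l\wt\pr{e}{f_l}$ on either side. The additional columns contribute $q\wt\pr{e}{f_1}=q\wt\pr{\theta e}{f_2}$.
\end{proof}

\begin{exa}\label{E-binary}
For $q=2$ and $\nu=(1,2)$ the lemma gives
\begin{align*}
 G&=\begin{pmatrix}1&1&1&1&1&1&z&z&0\\0&1&0&0&z&1+z&0&z^2&z^2\end{pmatrix},\\
 G'&=\begin{pmatrix}1&1&1&1&1&1&z&z&0\\z&1+z&0&0&z&1+z&0&z^2&z^2\end{pmatrix}.
\end{align*}
\end{exa}

Further Forney indices $\nu'_1,\ldots,\nu'_l$ can be added at the cost of one redundant coordinate. Let~$K$ be the $l\times(l+1)$ matrix with $z^{\nu'_i}$ at position $(i,i)$, with~$1$ at position $(i,i+1)$, and with zeros elsewhere. It is a minimal encoder with $\mu(K)\leq2$. An {\em extension\/} of~$G$ is the matrix $\diag(G,K)$ followed by any number of zero columns, where~$K$ is omitted if $l=0$. Since $\Gamma_{\diag(G,K)}=\Gamma_G\otimes\Gamma_K$, extending two encoders in the same way preserves the relation $\Gamma_G\cong\Gamma_{G'}$.

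\medskip
\begin{proofof}{T-class}
(a) Assume~(i). An element $\theta\in\cA$ is given by a single permutation of $\F^k\setminus\{0\}$. For $(q,k)=(2,1),(3,1),(4,1),(2,2)$ there are $1,2,6,6$ such permutations, and this is also the number of semilinear bijections of~$\F^k$. Thus $\theta=\lambda\circ\phi$ with $\lambda\in\cL$ and $\phi\in\Aut(\F)$. If $w_{G'}\circ\theta=w_G$, then $w_{G'}\circ\lambda=w_{\phi(G)}$, and Proposition~\ref{P-dict}(c) applies. For prime~$q$ the map~$\phi$ is trivial.

In the other two cases $E=\F^k$, and some permutation of the one-dimensional subspaces carries~$w_G$ to~$w_{G'}$. In case~(iii) this means $w_G=w_{G'}$. In case~(ii) the permutation is induced by a semilinear bijection, since $|P\Gamma L_2(\F_q)|=(q+1)!$ for $q\leq4$. We conclude as before.

(b) for $q\leq4$. If (i)--(iii) fail, then some sublist of~$\nu$, suitably ordered, satisfies (I), (II) or~(III). Extend the encoders of Lemma~\ref{L-small} by the remaining indices. This is possible for every $n\geq k+10$, and it does not change the two distinct values of~$\mu$.

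(b) for $q\geq5$, and~(c). Let~$a$ be primitive and $b=a^{-1}$. If $\gamma\geq1$, Example~\ref{E-bidiag} gives the assertion for every $n\geq k+1$.

Now let $\gamma=0$ and $k\geq2$. Let $M_a$ be the $2\times10$ matrix whose columns are $(1,0)\T$, $(0,1)\T$, $(1,1)\T$ and $(1,a)\T$, taken $1$, $2$, $3$ and~$4$ times, respectively. Consider $\diag(M_a,I_{k-2})$ and $\diag(M_b,I_{k-2})$, followed by zero columns. They have the same generalized adjacency matrix by Lemma~\ref{L-power}. An equivalence preserves the zero coordinates and the supports of the words of weight one. So it restricts to an equivalence of the two codes of length~$10$. This yields a semilinear bijection of~$\F^2$ that fixes the first three of the four lines and maps the fourth line of~$M_a$ to that of~$M_b$. Hence $b=\phi(a)$ for the field automorphism~$\phi$ involved. This is impossible for $q\geq5$ by~\eqref{e-inverse}, and for $q=4$ if~$\phi$ is trivial.
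\end{proofof}

\section{Codes that are determined by their adjacency matrix}\label{S-generic}
In this section we give a sufficient condition that involves only one of the two codes and is valid over every field. Let~$d$ be the smallest Forney index of~$\cC$. For $0\leq j\leq d$ put
\[
  R_j=\{v_j\mid v\in\cC\cap\F[z]^n,\ \deg v\leq d\}\subseteq\F^n,
\]
where $v_j$ is the coefficient of~$z^j$ in~$v$. Let $\sum_{j=0}^dG_jz^j$ be the submatrix of a minimal encoder formed by the rows of degree~$d$. By~\eqref{e-pred}, $R_j$ is the row space of~$G_j$.

We call~$\cC$ {\em indecomposable\/} if every diagonal matrix $D\in\F^{n\times n}$ with $\cC D\subseteq\cC$ is scalar. This means that~$\cC$ is not a direct sum with respect to a proper partition of the coordinates.

\begin{theo}\label{T-rigid}
Suppose $\{0,\ldots,d\}$ is a disjoint union of sets $I_1,I_2,I_3$ such that $\sum_{j\in I_l}R_j=\F^n$ for $l=1,2,3$. If $\bL(\cC')=\bL(\cC)$, then $\cC'=\psi(\cC)$ for a weight-preserving additive bijection~$\psi$ of~$\F^n$. If, in addition, $q$ is prime or $\cC$ is indecomposable, then $\cC$ and~$\cC'$ are semilinearly equivalent.
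\end{theo}
\begin{proof}
Choose encoders $G,G'$ of the same type and $\theta\in\cA$ with $w_{G'}\circ\theta=w_G$. Write~$\theta$ as in~\eqref{e-aut}, and write an edge as $e=(c,x_0,\ldots,x_d)$. Here $x_j=x^{(d)}_j$, and~$c$ collects the entries $e_{i,j}$ with $\nu_i>d$. The vectors $c_j=c^{(d)}_j$ depend only on~$c$, and so does the $c$-part of~$\theta e$. Put $\tau_y(x)=\sigma_{d,y}(x)-\sigma_{d,y}(0)$. Then
\[
  o_G(e)=\alpha+\sum_{j=0}^dx_jG_j,\qquad o_{G'}(\theta e)=\alpha'+\sum_{j=0}^d\tau_{c_j}(x_j)G'_j,
\]
where $\alpha$ and~$\alpha'$ depend only on~$c$.

1) Fix~$c$, and put $a_l=\sum_{j\in I_l}x_jG_j$ and $b_l=\sum_{j\in I_l}\tau_{c_j}(x_j)G'_j$. Since~$\theta$ preserves the weight zero,
\[
  \alpha+a_1+a_2+a_3=0\Longrightarrow\alpha'+b_1+b_2+b_3=0.
\]
The vectors $a_1,a_2,a_3$ range independently over~$\F^n$. Given~$a_1$, we can fix the~$x_j$ with $j\notin I_1$ so that the left-hand equation holds, and this determines~$b_1$. The same applies to~$b_2$ and~$b_3$. Hence $b_l=\beta_l(a_l)$ for maps~$\beta_l$ with $\beta_l(0)=0$.

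Put $\psi_c(a)=-\alpha'-\beta_3(-\alpha-a)$. Then $\beta_1(a_1)+\beta_2(a_2)=\psi_c(a_1+a_2)$ for all $a_1,a_2$. So $\beta_1=\beta_2=\psi_c$, and this map is additive. Moreover, $\alpha'+\beta_3(a)=-\psi_c(-\alpha-a)=\psi_c(\alpha)+\psi_c(a)$. This gives $\alpha'=\psi_c(\alpha)$ and $\beta_3=\psi_c$. Altogether,
\begin{equation}\label{e-psi}
  o_{G'}(\theta e)=\psi_c(o_G(e)),\qquad\psi_c(xG_j)=\tau_{c_j}(x)G'_j\quad\text{for all }x\text{ and }j.
\end{equation}
Since $o_G(e)$ takes all values for fixed~$c$, the map $\psi_c$ preserves weights. In particular, it is bijective.

2) We show that $\psi_c=\psi_0$ for all~$c$. Suppose that $\tau_{c_1}=\ldots=\tau_{c_d}=\tau_0$. By~\eqref{e-psi}, $\psi_c$ and~$\psi_0$ agree on $R_1+\cdots+R_d$. This sum is~$\F^n$, because~$0$ lies in only one of the sets~$I_l$. So $\psi_c=\psi_0$. As $G'$ is basic, $G'_0$ has full row rank, and~\eqref{e-psi} with $j=0$ gives $\tau_{c_0}=\tau_0$.

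On passing to the next edge of a path, $c_0,\ldots,c_{d-1}$ become the new $c_1,\ldots,c_d$. Our supposition therefore persists along paths. It holds for the zero edge, and every edge can be reached from the zero edge. Thus $o_{G'}\circ\theta=\psi\circ o_G$ with $\psi=\psi_0$, and Proposition~\ref{P-dict}(b) yields $\cC'=\psi(\cC)$.

3) Two vectors of weight one have the same support if and only if their sum has weight at most one. Hence, after permuting the coordinates of~$\cC'$, the map~$\psi$ acts on each coordinate by an additive bijection of~$\F$. For prime~$q$ this finishes the proof.

In general, every additive map $\F\to\F$ is a unique $\F$-linear combination of the field automorphisms. So there are diagonal matrices $D_\phi,D'_\phi$ with
\[
  \psi(v)=\sum_{\phi\in\Aut(\F)}\phi(v)D_\phi,\qquad\psi^{-1}(v)=\sum_{\phi\in\Aut(\F)}\phi^{-1}(v)D'_\phi.
\]
For $v\in\cC$ and all $a\in\F$ we have $\sum_\phi\phi(a)\phi(v)D_\phi=\psi(av)\in\cC'$. The linear independence of the~$\phi$ implies $\phi(\cC)D_\phi\subseteq\cC'$ for each~$\phi$. Likewise $\phi^{-1}(\cC')D'_\phi\subseteq\cC$.

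The diagonal matrix $\phi^{-1}(D_\phi)D'_\phi$ thus maps~$\cC$ into itself, and it is scalar by indecomposability. Comparing the linear terms in $\psi^{-1}\psi=\mathrm{id}$ gives $\sum_\phi\phi^{-1}(D_\phi)D'_\phi=I$. Hence some $D_\phi$ is invertible. Since the dimensions agree, $\cC'=\phi(\cC)D_\phi$.
\end{proof}

For block codes, the passage from a general equivalence to a semilinear one, as in step~3), has been studied by Ball and Dixon~\cite{BD}.

\begin{rem}
Two sets in place of three do not suffice. Let $q\geq5$ and let~$a$ be primitive. The code $\im(1-az,\,z^2-z^3)$ is indecomposable, and $R_0+R_2=R_1+R_3=\F^2$. By Lemma~\ref{L-power} it has the same generalized adjacency matrix as $\im(1-a^{-1}z,\,z^2-z^3)$. The two codes are not semilinearly equivalent, by~\eqref{e-inverse}.
\end{rem}

\begin{cor}\label{C-generic}
Let $1\leq k<n$ and $d=\min_i\nu_i\geq1$. Among all codes in $\Fl^n$ with Forney indices~$\nu$, the proportion of those that are not determined by~$\bL$ up to semilinear equivalence is at most
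\[
  8^k\Big(3q^{\,n-\lfloor(d+1)/3\rfloor}+(1-q^{-kn})^{d+1}\Big).
\]
For fixed $q,n,k$ this tends to zero exponentially as $d\to\infty$.
\end{cor}
\begin{proof}
Let $\nu_1\leq\ldots\leq\nu_k$. Choose~$G$ uniformly among all matrices whose $i$th row has degree at most~$\nu_i$. The matrices $G_0,\ldots,G_d$ are independent and uniform. The rows of~$l$ of them fail to span~$\F^n$ with probability at most $q^{n-l}$, by a union bound over the hyperplanes. Split $\{0,\ldots,d\}$ into three sets of size at least $\lfloor(d+1)/3\rfloor$.

Each~$G_j$ has row space $\F(1,\ldots,1)$ with probability at least $q^{-kn}$. If this happens for some~$j$ and~$G$ is an encoder of type~$\nu$, then $\im G$ is indecomposable, because $\cC D\subseteq\cC$ implies $R_jD\subseteq R_j$. By Theorem~\ref{T-rigid}, the expression in parentheses bounds the probability that~$G$ is an encoder of type~$\nu$ of an exceptional code.

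The encoders of type~$\nu$ of a given code arise from any one of them by multiplication with the unimodular matrices~$U$ satisfying $\deg U_{il}\leq\nu_i-\nu_l$. So all codes have the same number of them. It remains to show that~$G$ is an encoder of type~$\nu$ with probability at least $8^{-k}$.

Suppose the first $i-1$ rows form an encoder~$\tilde G$ of type $(\nu_1,\ldots,\nu_{i-1})$. Let~$H$ be a minimal encoder of its dual, with $H=I_n$ if $i=1$. It has $r=n-i+1\geq2$ rows, and their degrees $\delta_1,\ldots,\delta_r$ add up to $\sum_{j<i}\nu_j$. For the $i$th row~$g$ put $gH\T=(h_1,\ldots,h_r)$, so that $\deg h_l\leq\nu_i+\delta_l$.

By~\eqref{e-pred}, the kernel of $g\mapsto gH\T$ has dimension $\sum_{j<i}(\nu_i-\nu_j+1)$. The image therefore has dimension $\sum_l(\nu_i+\delta_l+1)$, which means that the $h_l$ are independent and uniform. Two random polynomials of given positive degrees are coprime with probability $1-1/q$~\cite{BB07}. So with probability $(1-1/q)^3\geq1/8$, the polynomials $h_1,h_2$ are coprime and have the largest possible degrees.

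In that event $g(\lambda)H(\lambda)\T\neq0$ for all~$\lambda$, so $g(\lambda)$ is never in the row space of $\tilde G(\lambda)$. Furthermore, the coefficient of $z^{\nu_i}$ in~$g$ is not orthogonal to the leading coefficient of the first row of~$H$, whereas the leading coefficients of the rows of~$\tilde G$ are. Hence the first~$i$ rows form an encoder of type $(\nu_1,\ldots,\nu_i)$.
\end{proof}

\section{The adjacency matrix of the dual code}\label{S-dual}
Semilinearly equivalent codes have semilinearly equivalent duals. By Corollary~\ref{C-generic}, the implication~\eqref{e-conj} is therefore true for almost all codes with large Forney indices. The following theorem says when it is true for all codes.

\begin{theo}\label{T-dual}
Let~$r$ be the number of positive entries of~$\nu$. The implication~\eqref{e-conj} holds for all codes over~$\F_q$ with Forney indices~$\nu$ in each of the following cases.
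\begin{itemize}
\item[(i)] $\gamma\leq1$.
\item[(ii)] The positive Forney indices are equal and $q^r\leq4$.
\end{itemize}
In all other cases it fails for every length $n\geq k+10$, and for every $n\geq k+3$ if $q\geq5$. For one-dimensional codes it fails if and only if $q\geq5$, $\gamma\geq2$ and $n\geq3$.
\end{theo}

We use the MacWilliams identity of Gluesing-Luerssen and Schneider \cite[Thm.~3.4]{GS09}. For $X,Y\in V_0$ put
\[
  \hat\Gamma_G(X,Y)=\sum_{x,y\in S}\chi\big(\pr{y}{X}-\pr{x}{Y}\big)\,\Gamma_G(x,y).
\]
Let $\mathbf H$ be the linear map on polynomials of degree at most~$n$ with $\mathbf H(W^w)=(1-W)^w(1+(q-1)W)^{n-w}$. The identity states that
\[
  \Delta_G:=q^{-\gamma-k}\,\mathbf H(\hat\Gamma_G)\cong\Gamma_{H}
\]
for every minimal encoder~$H$ of $(\im G)^\perp$, where $\mathbf H$ acts entrywise. So the conclusion of~\eqref{e-conj} is equivalent to $\Delta_G\cong\Delta_{G'}$.

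We have $\mathbf H(W^{w_G(e)})=\sum_{v\in\F^n}\chi(\pr{e}{Gv\T})W^{\wt(v)}$. Summing over $e\in E$ and using~\eqref{e-st}, we obtain
\begin{equation}\label{e-Delta}
  \Delta_G(X,Y)=\sum_{v\in\F^n,\ Gv\T=zY-X}W^{\wt(v)}.
\end{equation}
The next lemma provides the counterexamples over large fields.

\begin{lemma}\label{L-large}
Let $a,b\in\F^*$. Consider either of the families of minimal encoders
\[
  G_a=(1,\ 1-az,\ z^m)\ \text{ with }m\geq2,\qquad G_a=\begin{pmatrix}1&0&z&z\\-z&1&-az&0\end{pmatrix}.
\]
If $\Delta_{G_a}\cong\Delta_{G_b}$, then $b=\phi(a)$ for some $\phi\in\Aut(\F)$.
\end{lemma}
\begin{proof}
In both families the columns are linearly independent over~$\F$. So each entry of~\eqref{e-Delta} is zero or a power of~$W$. Let~$\pi$ be a permutation of~$V_0$ with $\Delta_{G_b}(\pi X,\pi Y)=\Delta_{G_a}(X,Y)$. In steps 1) and~2) we construct a permutation~$\sigma$ of~$\F$ with $\sigma(0)=0$ and the following property. For all $x,y\in\F$ there is $y'\in\F$ such that
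\begin{equation}\label{e-pair}
  \{\sigma(y),\,\sigma(y+ax)\}=\{y',\,y'+b\sigma(x)\},\qquad\text{and }y'=0\text{ if }y=0.
\end{equation}

1) In the first family, $V_0$ consists of the polynomials of degree less than~$m$. The entry at $(X,Y)$ equals~$1$ if and only if $X=zY$. Hence~$\pi$ fixes~$0$, preserves degrees, and satisfies $\pi(z^jY)=z^j\pi(Y)$ whenever $z^jY\in V_0$. Let~$\sigma$ be the restriction of~$\pi$ to the constants, and write $\pi(x+yz)=x'+y'z$. If $y=0$, then $y'=0$.

For $X=cz^{m-1}$ and $Y=z^{m-2}(x+yz)$ we have $zY-X=(x-c)z^{m-1}+yz^m$. This is a scalar multiple of a column of~$G_a$ if and only if $c=x$. So the entry at $(X,Y)$ lies in $\{1,W\}$ if and only if $c=x$. The same holds for~$G_b$, and therefore $x'=\sigma(x)$.

The entry of $\Delta_{G_a}$ at $(x+yz,\,c)$ has exponent $\wt(y-c)+\wt(y+ax-c)$. This is at most one if and only if $c\in\{y,y+ax\}$. Comparing with~$G_b$ gives~\eqref{e-pair}.

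2) In the second family $V_0=\F^2$. Solving $G_av\T=zY-X$ shows that the entry at $(X,Y)$ has exponent
\[
  \wt(X)+\wt(Y_2-X_1)+\wt(Y_2+aY_1-X_1).
\]
The least exponent in row~$X$ is $\wt(X)$, and it occurs only at $Y=(0,X_1)$. Hence~$\pi$ preserves weights, and $\pi(0,X_1)=(0,\pi(X)_1)$. Define~$\sigma$ by $\pi(0,c)=(0,\sigma(c))$. Then $\pi(x,y)=(\sigma(x),y')$, where $y'=0$ if $y=0$. The exponent at $((c,0),(x,y))$ is at most $\wt(c)+1$ if and only if $c\in\{y,y+ax\}$. This gives~\eqref{e-pair} again.

3) Taking $y=0$ in~\eqref{e-pair} yields $\sigma(ax)=b\sigma(x)$. Consequently $\sigma(y+u)-\sigma(y)=\pm\sigma(u)$ for all $u,y\in\F$.

Suppose $\sigma(u+y)\neq\sigma(u)+\sigma(y)$. Then $p$ is odd, and by symmetry $\sigma(u+y)$ equals both $\sigma(y)-\sigma(u)$ and $\sigma(u)-\sigma(y)$. This forces $u=y$ and $u+y=0$, hence $u=y=0$, a contradiction. So~$\sigma$ is additive, and $\sigma(f(a))=f(b)\sigma(1)$ for every polynomial~$f$ over~$\F_p$. Thus~$b$ is a root of the minimal polynomial of~$a$.
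\end{proof}

\begin{proofof}{T-dual}
We first prove the positive assertions. Let $w_{G'}\circ\theta=w_G$ with $\theta\in\cA$, and let~$\pi$ be the permutation induced on~$S$. Then $\Gamma_{G'}(\pi x,\pi y)=\Gamma_G(x,y)$, and it suffices to show $\hat\Gamma_G\cong\hat\Gamma_{G'}$. For $\gamma=0$ this is clear.

Let $\gamma=1$, so that $S=V_0=\F$. The function $\Gamma_G$ is constant on the nonzero points of each line through the origin of~$\F^2$. For $(X,Y)\neq(0,0)$ the form $yX-xY$ vanishes exactly on the line through $(X,Y)$. Summing line by line, we find
\[
  \hat\Gamma_G(X,Y)=q\,\Gamma_G(X,Y)+\Gamma_G(0,0)-\frac1{q-1}\sum_{(x,y)\neq(0,0)}\Gamma_G(x,y).
\]
The entry $\hat\Gamma_G(0,0)$ is the sum of all entries of~$\Gamma_G$. Hence $\hat\Gamma_{G'}(\pi X,\pi Y)=\hat\Gamma_G(X,Y)$ for all $X,Y$.

In case~(ii), Proposition~\ref{P-aut} shows that~$\pi$ is given by a single permutation of~$\F^r$ fixing~$0$. Since $q^r\leq4$, this permutation is semilinear, as we saw in the proof of Theorem~\ref{T-class}. So~$\pi$ is additive and permutes the characters of~$S$. That is, there is a permutation~$\pi^*$ of~$V_0$ with $\chi(\pr{\pi x}{\pi^*X})=\chi(\pr{x}{X})$. Then $\hat\Gamma_{G'}(\pi^*X,\pi^*Y)=\hat\Gamma_G(X,Y)$.

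Now assume that (i) and~(ii) both fail.

Let $q\leq4$. Then some sublist of the {\em positive\/} indices satisfies (I), (II) or~(III) of Lemma~\ref{L-small}. Let $G,G'$ be extensions of the encoders of that lemma to type~$\nu$ and length $n\geq k+10$. By~\eqref{e-Delta}, the entry $\Delta_G(X,Y)$ has constant term zero if and only if $zY-X\neq0$. In that case its coefficient of~$W$ is the number of columns that are $\F^*$-multiples of $zY-X$. The vectors $zY-X$ are exactly the elements of~$V$ that vanish in the rows with $\nu_i=0$. Hence the largest coefficient of~$W$ in an entry without constant term is~$3$ for~$\Delta_G$ and~$2$ for~$\Delta_{G'}$. So $\Delta_G\not\cong\Delta_{G'}$.

Let $q\geq5$. Since $\gamma\geq2$, the list~$\nu$ contains an index $m\geq2$ or two indices equal to~$1$. Take the corresponding family in Lemma~\ref{L-large}, with~$a$ primitive and $b=a^{-1}$. Then $\Gamma_{G_a}\cong\Gamma_{G_b}$ by Lemma~\ref{L-power}, while $\Delta_{G_a}\not\cong\Delta_{G_b}$ by Lemma~\ref{L-large} and~\eqref{e-inverse}.

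Extend both encoders to type~$\nu$. This is possible for every $n\geq k+3$, and for every $n\geq3$ if $k=1$. By~\eqref{e-Delta}, the extension replaces $\Delta_{G_a}$ and $\Delta_{G_b}$ with their Kronecker products with one and the same matrix. That matrix has entries in $\N_0[W]$ and a nonzero entry at $(0,0)$. By Lemma~\ref{L-cancel} in the appendix, the two products are still not related by~$\cong$.

Finally, let $k=1$ and $n=2$. The dual of $\im(g_1,g_2)$ is $\im(g_2,-g_1)$, which is monomially equivalent to the code itself. So~\eqref{e-conj} holds.
\end{proofof}

In particular, the binary codes of Example~\ref{E-binary}, which have only eight states, violate~\eqref{e-conj}.

\section{Open Problems}\label{S-open}
Theorems~\ref{T-class} and~\ref{T-dual} cover all fields and Forney indices, but they do not decide all lengths when $k\geq2$. We have not determined the shortest counterexamples in the range $n-k\leq9$. A natural first case is that of binary codes with $n=k+1$, the duals of the codes treated in~\cite{GL05}. We do not know whether they are always determined by their generalized adjacency matrix.

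Moreover, we have no closed formula for $N(q,\nu)$ when $q\geq3$ and $k\geq2$. Equation~\eqref{e-N} reduces this to a finite problem on permutation groups, and Remark~\ref{R-14} shows that the formula valid for $k=1$ and for $q=2$ does not persist.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theo}{0}
The following lemma is a weighted form of the cancellation law of Lov\'asz~\cite{Lo71}. The proof is his argument of counting homomorphisms.

\begin{lemma}\label{L-cancel}
Let $M,M',M_0$ be square matrices over $\N_0[W]$, and let $M_0$ have a nonzero diagonal entry. If $M\otimes M_0\cong M'\otimes M_0$, then $M\cong M'$.
\end{lemma}
\begin{proof}
For a map~$f$ from $\{1,\ldots,l\}$ to the index set of~$M$, let $M^f$ be the $l\times l$ matrix with entries $M(f(i),f(j))$. For $K\in\N_0^{l\times l}$ put
\[
  h_K(M)=\sum_f\prod_{i,j}M^f(i,j)^{K_{ij}},\qquad\text{where }0^0=1.
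\]
This quantity is invariant under~$\cong$ and multiplicative for Kronecker products, and $h_K(M_0)\neq0$. Hence $h_K(M)=h_K(M')$ for all~$K$.

Distinct $l\times l$ matrices~$R$ define distinct monoid homomorphisms $K\mapsto\prod R_{ij}^{K_{ij}}$ from $\N_0^{l\times l}$ to the multiplicative monoid of the field $\mathbb Q(W)$. These are linearly independent by Dedekind's lemma. So for every~$R$, the equations $M^f=R$ and $M'^f=R$ have the same number of solutions~$f$.

A noninjective~$f$ consists of a partition of $\{1,\ldots,l\}$ into fewer than~$l$ fibers and an injective map on the set of fibers. By induction on~$l$, the numbers of injective solutions therefore agree as well. Since $M$ and~$M'$ have the same size, the choice $R=M$ gives $M\cong M'$.
\end{proof}

\end{document}
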